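\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Fr}{\mathrm{F}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}

\title{On the threshold for asymptotic optimality\\ of least squares model averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

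\begin{abstract}
Least squares model averaging is usually justified by asymptotic optimality (AOP): data-driven weights do as well, to first order, as the best convex combination of the candidates. Since Hansen [\emph{Econometrica} \textbf{75} (2007) 1175--1189], AOP has been proved under a succession of sufficient conditions on the sample size $n$, the number of models $M$ and the unnormalized oracle risk $\xi_n$. This paper finds the condition that is necessary and sufficient for arbitrary candidate sets. Let $\Psi_n=M$ if $M\le n^{1/3}$, and $\Psi_n=n^{1/3}\log^{2/3}(eM/n^{1/3})$ otherwise. For sub-Gaussian errors and a signal of bounded mean square, Mallows model averaging is AOP whenever $\xi_n/\Psi_n\to\infty$. Under a standard leverage condition, so is jackknife model averaging with unknown heteroskedasticity. If the ratio stays bounded, no estimator can guarantee AOP, even with Gaussian errors and a design whose condition number is arbitrarily close to one. For large $M$, the best previous condition required $\xi_n$ to exceed $n^{1/2}$. We also determine the minimax excess risk of weight choice at each level of the oracle risk above the threshold. Finally, we show that the price of imitating all-subset averaging of $p$ regressors, which is logarithmic for orthogonal designs, is at least of order $p^{2/5}$ for some nearly orthogonal ones.
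\end{abstract}

\section{Introduction}

When several regression models are plausible, one may select one of them or combine them. Model averaging (MA) takes the second route. Its two standard frequentist versions choose weights in the unit simplex by minimizing an estimate of the risk. Mallows model averaging (MMA) uses the $C_p$ criterion \citep{Hansen2007}, and jackknife model averaging (JMA) uses leave-one-out cross-validation \citep{HR2012}. Both aim at the best convex combination of the candidates, and a method that matches this oracle to first order is called asymptotically optimal (AOP).

Every AOP theorem requires the oracle risk to be large relative to the complexity of the candidate set. \citet{Hansen2007} treated nested models and a finite grid of weights. \citet{Wan2010} and \citet{Zhang2021} allowed general models and continuous weights, at the price of limiting the number of models. \citet{PLY2023} showed that such restrictions can remove the very advantage that motivates MA. They went on to prove AOP for nested models under much milder conditions, and showed that the all-subset oracle is out of reach in general.

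Between nested and all-subset collections lie most of the candidate sets used in practice. For these, the strongest general result is due to \citet{Peng2026}, building on \citet{Bellec2018} and \citet{Peng2025}. It shows that the excess risk of MMA is at most the classical rate of convex aggregation, and that this rate is minimax over a broad class of affine estimators. With many models, it gives AOP only if the normalized oracle risk tends to zero more slowly than $n^{-1/2}$. The minimax lower bound does not show that this is necessary, because the least favorable problem may have a large oracle risk. Thus the question behind this literature is still unanswered: for an arbitrary set of least squares candidates, exactly when is AOP attainable?

We answer this question, with three contributions. (1) We prove an oracle inequality for MMA whose remainder shrinks with the oracle risk. It yields AOP above a cube-root threshold $\Psi_n$, and we extend this conclusion to JMA under heteroskedasticity and to out-of-sample loss. (2) We prove that at or below this threshold no estimator can guarantee AOP. The counterexample consists of subset regressions on a nearly orthogonal design, and it also gives a polynomial lower bound for all-subset averaging. (3) We show that the remainder in the oracle inequality has the optimal order, among all rules for choosing weights, at every level of the oracle risk above the threshold.

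Section~\ref{sec:setup} fixes the framework, and Section~\ref{sec:review} compares the known conditions. Sections~\ref{sec:upper} and~\ref{sec:lower} contain the positive and the negative results, and Section~\ref{sec:conc} concludes. The Appendix contains the proofs and further discussion of related work.

\section{Problem setup}\label{sec:setup}

\subsection{Setup and notation}

We observe $y=f+\eps\in\R^n$ with $f$ nonrandom. The candidate set is a list of $M=M_n$ linear subspaces of $\R^n$, with repetitions allowed. Typically they are spanned by subsets of the columns of a design matrix $X$. Let $P_m$ be the orthogonal projection onto the $m$-th subspace, let $k_m$ be its rank, and let $p$ be the dimension of the sum of all the subspaces. No relation among the models is assumed, and none of them need contain $f$.

\begin{assumption}\label{as:err}
The errors are independent and centered, with variances $\sigma_i^2\ge\sigma^2>0$, and $\E\exp\{\eps_i^2/(\kappa\sigma)^2\}\le2$ for a constant $\kappa$.
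\end{assumption}

\begin{assumption}\label{as:sig}
$\|f\|^2\le Fn\sigma^2$ for a constant $F>0$, and $\log(eM)\le n$.
\end{assumption}

The errors are \emph{homoskedastic} if $\sigma_i=\sigma$ for all $i$. Let $\W$ be the unit simplex of $\R^M$, and put $P_w=\sum_mw_mP_m$. We measure loss without dividing by $n$:
\[
L(\hat f)=\|\hat f-f\|^2/\sigma^2,\qquad L(w)=L(P_wy),\qquad R(w)=\E L(w),\qquad \xi_n=\min_{w\in\W}R(w).
\]
Here $R$ is a deterministic function of $w$. Let $w^*$ be a minimizer, and let $R_m$ be the risk of the $m$-th model. The normalized oracle risk of \citet{PLY2023} is $\sigma^2\xi_n/n$.

The MMA and JMA weights minimize over $\W$, respectively,
\[
C_n(w)=\|y-P_wy\|^2+2\hat\sigma^2\tr P_w
\qquad\text{and}\qquad
CV_n(w)=\Big\|y-\sum_mw_m\tilde P_my\Big\|^2 .
\]
Here $\hat\sigma^2$ is any variance estimator, and $\tilde P_my$ is the vector of leave-one-out predictions of the $m$-th model.

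For $\alpha\in\{1/2,2/3\}$ and $t>0$, define
\[
\psi_\alpha(t)=(t\wedge M)\log^{\alpha}\frac{eM}{t\wedge M},\qquad \psi_\alpha(0)=0 .
\]
This function is nondecreasing and at most $M$. The two rates of this paper are
\begin{equation}\label{eq:rates}
\Psi_n=\psi_{2/3}(n^{1/3}),\qquad \Phi_n(r)=\psi_{1/2}\big((nr)^{1/4}\big).
\end{equation}
The constants $C$ and $c$ may change from line to line. Unless stated otherwise, they depend only on $\kappa$ and $F$.

\subsection{Definitions of optimality}

\begin{definition}
An estimator $\hat f$ is \emph{AOP in risk} if $\E L(\hat f)\le[1+o(1)]\xi_n$. It is \emph{AOP in loss} if $\PP\{L(\hat f)\le(1+\delta)\min_{w\in\W}L(w)\}\to1$ for every $\delta>0$.
\end{definition}

The definition applies to any estimator, whether or not it is an average of the candidates. We study three questions.
\begin{description}
\item[Q1.] How large must $\xi_n$ be for MMA and JMA to be AOP, whatever the candidate set?
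\item[Q2.] Could another estimator be AOP under a weaker condition, at least for well-conditioned designs?
\item[Q3.] When AOP holds, what is the smallest excess risk that a choice of weights can guarantee?
\end{description}

\section{Revisiting the existing AOP conditions}\label{sec:review}

Table~\ref{tab:cond} lists the known conditions for MMA with a general candidate set. We omit conditions on $\hat\sigma^2$, and we convert oracle inequalities into the AOP conditions they imply. Since $R_m\ge\xi_n$ and $\Psi_n\le M\wedge C\psi_{1/2}(\sqrt n)$, each earlier condition implies $\Psi_n=o(\xi_n)$. Some of the earlier results, however, allow heavier tails than we do.

\begin{table}[ht]
\centering
\caption{Conditions for the AOP of MMA with an arbitrary candidate set.}\label{tab:cond}
\begin{tabular}{lll}
\toprule
Source & Condition & Errors\\
\midrule
\citet{Wan2010} & $M\sum_mR_m=o(\xi_n^2)$ & fourth moment\\
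\citet{Zhang2021} & $M^2=o(\xi_n)$ & fourth moment\\
\citet{Peng2025} & $\sum_mR_m=o(\xi_n^2)$ or $M^2=o(\xi_n)$ & fourth moment\\
\citet{Bellec2018} & $\sqrt{n\log M}=o(\xi_n)$ & Gaussian\\
\citet{Peng2026} & $\psi_{1/2}(n^{1/2})=o(\xi_n)$ & sub-Gaussian\\
\midrule
This paper & $\psi_{2/3}(n^{1/3})=o(\xi_n)$, also necessary & sub-Gaussian\\
\bottomrule
\end{tabular}
\end{table}

\begin{example}[Polynomial rates]
Let $M\asymp n^b$ with $b\ge1$, and let $\xi_n\asymp n^{1/(2\alpha)}$ with $\alpha>1/2$. This is the order of the oracle risk in the main example of \citet{PLY2023}, whose coefficients decay as $j^{-\alpha}$. The first three conditions in Table~\ref{tab:cond} fail for every $\alpha$. The next two hold only for $\alpha<1$.
\end{example}

\section{Optimality above the threshold}\label{sec:upper}

\subsection{An inequality between individual and averaged risks}

Least squares fits cannot be placed arbitrarily: they all lie on the sphere with diameter $[0,y]$. Consequently, an average can be accurate only if its ingredients are fairly accurate. The following lemma makes this precise.

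\begin{lemma}\label{lem:curv}
Let $T=\sigma^{-2}(\|f\|^2+\sum_i\sigma_i^2)$. For every $w\in\W$,
\begin{equation}\label{eq:curv}
\sum_mw_mR_m\le\sqrt{T\,R(w)} .
\end{equation}
\end{lemma}

Under Assumptions~\ref{as:err}--\ref{as:sig}, $T\le(F+\kappa^2)n$. To see where the cube root comes from, consider Hansen's grid $\W(N)=\{w\in\W:Nw\in\mathbb Z^M\}$. For general candidates, rounding the oracle weights to this grid costs risk of order $n/N$. By \eqref{eq:curv}, for least squares candidates it costs only $\sqrt{n\xi_n}/N$. Searching the grid costs about $N\log(eM/N)$. Both costs can be made $o(\xi_n)$ once $\xi_n$ dominates $n^{1/3}\log^{2/3}(eM/n^{1/3})$.

\subsection{A risk bound}

Let $V_n=p\,\E(\hat\sigma^2/\sigma^2-1)^2$.

\begin{theorem}\label{th:oracle}
Suppose that Assumptions~\ref{as:err}--\ref{as:sig} hold with homoskedastic errors. For every candidate set, the MMA weights satisfy
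\begin{equation}\label{eq:oracle}
\E L(\hat w)\le\xi_n+C\{\Psi_n+\Phi_n(\xi_n)\}+2V_n .
\end{equation}
\end{theorem}

Since $\xi_n\le(F+1)n$, the middle term is at most $C\psi_{1/2}(\sqrt n)$, the classical rate of convex aggregation. For $M\ge\sqrt n$, the bound improves that rate whenever $\xi_n$ and $\log M$ are polynomially smaller than $n$. If $\xi_n\ge\Psi_n$, the middle term is at most $C\xi_n^{1/4}\Psi_n^{3/4}$.

The estimator $\hat\sigma^2$ may be computed from the same data. If $f$ lies in the span of the candidates and $p\le n/2$, the residual variance of that span gives $V_n=O(1)$.

\subsection{AOP of MMA and JMA}

\begin{theorem}\label{th:mma}
Suppose that Assumptions~\ref{as:err}--\ref{as:sig} hold with homoskedastic errors, and that $\Psi_n+V_n=o(\xi_n)$. Then MMA is AOP in risk and in loss, and $\E R(\hat w)/\xi_n\to1$.
\end{theorem}

The same threshold suffices for JMA, which needs neither equal variances nor a variance estimator.

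\begin{theorem}\label{th:jma}
Suppose that Assumptions~\ref{as:err}--\ref{as:sig} hold, that $p=o(n)$, and that
\begin{equation}\label{eq:lev}
\max_i(P_m)_{ii}\le\Lambda k_m/n\quad\text{for all }m,
\end{equation}
where $\Lambda$ is a constant. If $\Psi_n=o(\xi_n)$, then JMA is AOP in risk and in loss, and $\E R(\hat w)/\xi_n\to1$.
\end{theorem}

Condition \eqref{eq:lev} is the usual balance condition on leverages in the analysis of cross-validation \citep{Li1987,Andrews1991}. The convergence in both theorems is uniform over problems for which the hypotheses hold uniformly.

\begin{remark}[Random design]
Let the regressors and $f$ be functions of i.i.d.\ covariates $z_i$, and let $\mathcal V$ be the function space that they span. Suppose that
\[
\sup_{0\ne g\in\mathcal V}\Big|\frac{n^{-1}\sum_ig(z_i)^2}{\E g(z)^2}-1\Big|\to_p0 .
\]
Suppose also that the hypotheses of Theorem~\ref{th:mma} or~\ref{th:jma} hold conditionally on the design, with the limits taken in probability. Passing to almost surely convergent subsequences gives AOP in loss. Every averaged fit minus $f$ belongs to $\mathcal V$, so the in-sample and out-of-sample squared errors agree up to a factor $1+o_p(1)$, uniformly in $w$. Hence AOP in loss also holds for the out-of-sample error.
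\end{remark}

\begin{remark}[Other smoothers]
Lemma~\ref{lem:curv} and Theorems~\ref{th:oracle}--\ref{th:mma} use only that each $P_m$ is symmetric with eigenvalues in $[0,1]$. They therefore hold for mixtures of least squares, ridge, spline and kernel ridge fits, with $p$ the dimension of the sum of their ranges.
\end{remark}

\section{Limits of model averaging}\label{sec:lower}

In this section $\eps\sim N(0,\sigma^2I)$ and $\sigma^2$ is known. For $0<\rho<1$, call a design $X$ \emph{$\rho$-orthogonal} if it has at most $n$ columns and all singular values of $X/\sqrt n$ lie in $[1-\rho,1+\rho]$.

\subsection{Necessity of the threshold}

\begin{theorem}\label{th:lower}
Fix $F>0$, $\rho\in(0,1)$ and $\gamma>0$. Let $M_n\to\infty$ with $\log M_n=o(n)$, and let $q_n=O(\Psi_n)$ be nonnegative integers. For all large $n$, there exist a $\rho$-orthogonal design with $o(n)$ columns, a list of $M_n$ subset models satisfying \eqref{eq:lev} with $\Lambda=4$, a number $D_n\asymp\Psi_n$, and a set $\mathcal F_n$ of vectors in the column space with $\|f\|^2\le Fn\sigma^2$, such that:
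\begin{enumerate}
\item[(a)] $q_n\le\xi_n\le q_n+\gamma D_n$ for every $f\in\mathcal F_n$;
\item[(b)] every estimator satisfies $\sup_{f\in\mathcal F_n}\E L(\hat f)\ge q_n+D_n/8$;
\item[(c)] for every estimator there are $f_n\in\mathcal F_n$ under which, with probability tending to one,
\[
L(\hat f)\ge q_n+D_n/8\qquad\text{and}\qquad\min_{w\in\W}L(w)\le q_n+2\gamma D_n .
\]
\end{enumerate}
The constants in $D_n\asymp\Psi_n$ depend only on $F$, $\rho$ and $\gamma$.
\end{theorem}

The mechanism is omitted-variable bias. Each candidate drops one strong regressor, whose effect then leaks into the weak regressors of that candidate. Under averaging, the direct biases point in orthogonal directions and are diluted, while the leaks point in a common direction and add up. The oracle can therefore reproduce any of $2^{D_n}$ sign patterns, at a small cost, through its choice of weights alone. An estimator has to learn the pattern from the data.

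Together with Theorem~\ref{th:mma}, this gives the main result of the paper.

\begin{corollary}\label{cor:iff}
Let $M_n\to\infty$, $\log M_n=o(n)$ and $r_n\ge1$. Consider all problems with $M_n$ candidates, $\|f\|^2\le Fn\sigma^2$ and $\xi_n\ge r_n$. For either notion of AOP, the following are equivalent:
\begin{enumerate}
\item[(i)] $r_n/\Psi_n\to\infty$;
\item[(ii)] MMA is AOP uniformly over these problems;
\item[(iii)] some estimator, which may depend on the candidate set, is AOP uniformly over these problems.
\end{enumerate}
The equivalence persists if only subset models of $\rho$-orthogonal designs are considered, for any fixed $\rho\in(0,1)$. If $r_n=o(\Psi_n)$, the worst-case value of $\E L(\hat f)/\xi_n$ tends to infinity for every estimator.
\end{corollary}

Thus the answer to Q2 is no. The problems in Theorem~\ref{th:lower} satisfy the design conditions of Theorem~\ref{th:jma}, so the threshold is exact for JMA as well.

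\addtocounter{example}{-1}
\begin{example}[continued]
Here $\Psi_n\asymp n^{1/3}\log^{2/3}n$, so AOP holds for every candidate set when $\alpha<3/2$. When $\alpha\ge3/2$, apply Theorem~\ref{th:lower} with $q_n=\lceil n^{1/(2\alpha)}\rceil$ and $q_n$ models, and repeat models to fill the list. This gives problems with $\xi_n\asymp n^{1/(2\alpha)}$ over which no estimator is AOP.
\end{example}

\subsection{Sharpness of the risk bound}

\begin{theorem}\label{th:sharp}
Let $M_n\to\infty$, $\log M_n=o(n)$ and $\Psi_n\le r_n\le n$. Then
\[
\sup_{\text{candidate sets}}\ \inf_{\tilde w}\ \sup_{f}\ \{\E L(\tilde w)-\xi_n\}\ \asymp\ \Phi_n(r_n).
\]
The candidate sets have $M_n$ members, $\tilde w$ ranges over all data-dependent weights in $\W$, and $f$ ranges over vectors with $\|f\|^2\le Fn\sigma^2$ and $\xi_n\le r_n$. MMA attains this order without knowing $r_n$.
\end{theorem}

This answers Q3. The rate $\Phi_n(r)$ is of order $\Psi_n$ at $r=\Psi_n$, and it increases to the classical rate of convex aggregation at $r=n$.

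\subsection{All-subset averaging with correlated regressors}

Let $\xi^{AS}(f)$ be the oracle risk when all subsets of $p$ regressors are candidates. In an orthogonal basis, \citet{PLY2023} showed that this risk cannot be attained, and \citet{Peng2025} showed that the minimax ratio to it is of order $\log p$. For the all-subset \emph{selection} oracle, a factor of order $\log p$ suffices in every design \citep{FG1994}. The next result shows that the averaging oracle behaves differently.

\begin{theorem}\label{th:all}
Fix $F>0$ and $\rho\in(0,1)$. There are $c,C>0$, depending only on $F$ and $\rho$, such that whenever $p\ge C$ and $n\ge Cp^{9/5}$, some $\rho$-orthogonal design $X$ with $p$ columns satisfies
\[
\inf_{\hat f}\ \sup_{f=X\beta,\ \|f\|^2\le Fn\sigma^2}\ \frac{\E L(\hat f)}{1+\xi^{AS}(f)}\ \ge\ c\,p^{2/5}.
\]
\end{theorem}

\section{Conclusion}\label{sec:conc}

For arbitrary least squares candidates, AOP can be guaranteed if and only if the oracle risk dominates $\Psi_n$. The two standard weight choices already work in this whole range. With polynomially many models, the boundary for the normalized oracle risk is $(\log n/n)^{2/3}$. Bounds on the eigenvalues of the design do not move this boundary.

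The threshold is a worst-case statement over candidate sets. Structured sets can need much less, as the nested theory of \citet{PLY2023} shows, and our lower bounds say nothing about exactly orthogonal designs. We have not determined the threshold under finitely many moments. Nor do we know the best exponent in Theorem~\ref{th:all}. Finally, Theorem~\ref{th:sharp} concerns weights in the simplex, and other estimators may have a smaller excess risk above the threshold.

\appendix
\section*{Appendix}

Section~\ref{app:up} proves the results of Section~\ref{sec:upper}, Section~\ref{app:low} proves those of Section~\ref{sec:lower}, and Section~\ref{app:rel} discusses related work. By rescaling, we take $\sigma=1$. Put $\Omega=\mathrm{diag}(\sigma_i^2)$, so that $I\preceq\Omega\preceq\kappa^2I$.

\section{Proofs of the results in Section~\ref{sec:upper}}\label{app:up}

\subsection{Proof of Lemma~\ref{lem:curv}}

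Since $P_m^2\preceq P_m$ and $(I-P_m)^2\preceq I-P_m$, we have $R_m\le f^\top(I-P_m)f+\tr(P_m\Omega)$. The right side is affine in $P_m$. Averaging and applying the Cauchy--Schwarz inequality gives
\begin{align*}
\sum_mw_mR_m&\le\ip{f}{(I-P_w)f}+\ip{\Omega^{1/2}}{P_w\Omega^{1/2}}_\Fr\\
&\le\big(\|f\|^2+\tr\Omega\big)^{1/2}\big(\|(I-P_w)f\|^2+\|P_w\Omega^{1/2}\|_\Fr^2\big)^{1/2}=\sqrt{TR(w)} .\tag*{\qed}
\end{align*}

\subsection{Technical lemmas}

To cover JMA, we work with arbitrary $n\times n$ matrices $A_1,\dots,A_M$ satisfying $\|A_m\|_\op\le2$. For $a,a'\in\R^M$, put
\[
A_a=\sum_ma_mA_m,\qquad b_a=\sum_ma_m(I-A_m)f,\qquad e_a=A_a\eps-b_a=\sum_ma_m(A_my-f),
\]
\[
R(a)=\E\|e_a\|^2,\qquad Z(a)=\ip{\eps}{e_a}-\tr(A_a\Omega),\qquad Q(a,a')=\ip{e_a}{e_{a'}}-\E\ip{e_a}{e_{a'}} .
\]
These functions are defined at nonrandom arguments and may then be evaluated at random ones. The function $Z$ is linear, $Q$ is bilinear, and $R$ is a quadratic form with $R(a)\ge\|b_a\|^2+\|A_a\|_\Fr^2$. When $A_m=P_m$ and $w\in\W$, this $R(w)$ is the risk defined earlier, and $L(w)=R(w)+Q(w,w)$.

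\begin{lemma}\label{lem:unif}
Suppose that Assumptions~\ref{as:err}--\ref{as:sig} hold, and that $\sum_mw_mR_m\le\sqrt{C_0nR(w)}$ for all $w\in\W$, where $R_m=\E\|A_my-f\|^2$. For a nonrandom $w_0\in\W\cup\{0\}$ and $0<\delta\le1$, let
\[
\Delta(w_0,\delta)=\sup_{a\in\W-w_0}\big[\,|Z(a)|+|Q(a,a)|-\delta R(a)\big]_+ .
\]
Then $\E\Delta(w_0,\delta)\le C\delta^{-1}\{\Psi_n+\Phi_n(R(w_0))\}$, where $C$ depends only on $\kappa$ and $C_0$.
\end{lemma}

\begin{proof}
\emph{Step 1: fixed vectors.} Let $B$ be a fixed matrix and $b$ a fixed vector. By the Hanson--Wright inequality \citep[Theorem 1.1]{RV2013} and the sub-Gaussian tail bound, each of the inequalities
\[
|\eps^\top B\eps-\E\eps^\top B\eps|\le C(\sqrt x\|B\|_\Fr+x\|B\|_\op),\qquad|\ip b\eps|\le C\sqrt x\|b\|
\]
holds with probability at least $1-2e^{-x}$. For $Z(a)$, take $B=A_a$ and $b=b_a$. For $Q(a,a')$, take $B=A_a^\top A_{a'}$ and $b=A_a^\top b_{a'}+A_{a'}^\top b_a$. Since $\|A_a\|_\op\le2\|a\|_1$, each of the following holds with probability at least $1-4e^{-x}$:
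\begin{align}
|Z(a)|&\le C\big\{\sqrt{xR(a)}+x\|a\|_1\big\},\label{eq:Z}\\
|Q(a,a')|&\le C\big\{\sqrt{xR(a)}\,\|a'\|_1+\sqrt{xR(a')}\,\|a\|_1+x\|a\|_1\|a'\|_1\big\}.\label{eq:Q}
\end{align}

\emph{Step 2: a bound of order $M$.} Fix $x\ge0$ and $\theta\in(0,1]$, and put $x'=5M+x$. Define a norm on $\R^M$ by
\[
\|a\|_*^2=R(a)+x'\theta^{-2}\|a\|_1^2 .
\]
Its unit ball has a $1/4$-net $\mathcal N$ with at most $9^M$ points. Every $a\in\mathcal N$ has $R(a)\le1$ and $\|a\|_1\le\theta/\sqrt{x'}$. Apply \eqref{eq:Z}--\eqref{eq:Q} at level $x'$, with a union bound. With probability at least $1-8e^{-x}$, we get $|Z|\le C\sqrt{x'}$ on $\mathcal N$ and $|Q|\le C\theta$ on $\mathcal N\times\mathcal N$.

The supremum of a linear or bilinear form over the unit ball is at most twice its maximum over a $1/4$-net. Hence, on the same event and for all $a$,
\[
|Z(a)|+|Q(a,a)|\le C\sqrt{x'}\|a\|_*+C\theta\|a\|_*^2\le C_1\theta\|a\|_*^2+Cx'/\theta,
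\]
with $C_1\ge1$. If $a\in\W-w_0$, then $\|a\|_1\le2$ and $\|a\|_*^2\le R(a)+4x'/\theta^2$. Choosing $\theta=\delta/C_1$ gives $\Delta(w_0,\delta)\le C(M+x)/\delta$. Integrating over $x$ yields
\begin{equation}\label{eq:M}
\E\Delta(w_0,\delta)\le CM/\delta .
\end{equation}

\emph{Step 3: random rounding.} Let $N$ be an integer with $1\le N\le M$. Then $|\W(N)|=\binom{M+N-1}{N}\le(2eM/N)^N$. Put $x'=2\log|\W(N)|+x$. By \eqref{eq:Z}--\eqref{eq:Q} and a union bound, with probability at least $1-8e^{-x}$,
\begin{equation}\label{eq:grid}
|Z(a)|+|Q(a,a')|\le\frac\delta4\{R(a)+R(a')\}+\frac{Cx'}\delta\qquad\text{for all }a,a'\in\W(N)-w_0 .
\end{equation}
Fix $\eps$ in this event, and fix $w\in\W$. Let $Nv$ and $Nv'$ be independent multinomial vectors with $N$ trials and probability vector $w$, and write $\E_v$ for the expectation over them. By linearity and independence,
\[
\E_vZ(v-w_0)=Z(w-w_0),\qquad\E_vQ(v-w_0,v'-w_0)=Q(w-w_0,w-w_0).
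\]
The vector $v$ is the mean of $N$ independent vertices of $\W$, and $R$ is a quadratic form. Therefore
\begin{align*}
\E_vR(v-w_0)&=R(w-w_0)+\frac1N\Big\{\sum_mw_mR_m-R(w)\Big\}\le R(w-w_0)+\frac{\sqrt{C_0nR(w)}}N\\
&\le2R(w-w_0)+\frac{\sqrt{C_0nR(w_0)}}N+\frac{C_0n}{4N^2}.
\end{align*}
The last step uses $\sqrt{R(w)}\le\sqrt{R(w_0)}+\sqrt{R(w-w_0)}$ and $\alpha\beta\le\alpha^2+\beta^2/4$. Now put $a=v-w_0$ and $a'=v'-w_0$ in \eqref{eq:grid}, take $\E_v$, and apply Jensen's inequality. The resulting bound holds for every $w\in\W$ on the event \eqref{eq:grid}. Integrating over $x$ gives
\begin{equation}\label{eq:N}
\E\Delta(w_0,\delta)\le\frac C\delta\Big\{N\log\frac{eM}N+\frac{\sqrt{nR(w_0)}}N+\frac n{N^2}\Big\}.
\end{equation}

\emph{Step 4: choice of $N$.} Let $t_1=n^{1/3}$ and $t_2=(nR(w_0))^{1/4}$, and write $\Phi=\Phi_n(R(w_0))$. If $t_1\vee t_2\ge M$, then $\Psi_n+\Phi\ge M$ and \eqref{eq:M} suffices. Otherwise put $\ell_i=\log(eM/t_i)$ and
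\[
N=\big\lceil t_1\ell_1^{-1/3}\vee t_2\ell_2^{-1/2}\big\rceil\le M,
\]
omitting the second entry if $t_2=0$. Then $n/N^2\le\Psi_n$ and $t_2^2/N\le\Phi$. Since $\ell_1\le n$, the first entry is at least one, so $N$ is at most twice the larger entry. Also, $\log(eM/N)\le\ell_i+\log\ell_i\le2\ell_i$ for each $i$. Hence $N\log(eM/N)\le4(\Psi_n\vee\Phi)$, and \eqref{eq:N} completes the proof.
\end{proof}

The next lemma is a form of the argument of \citet{Li1987}.

\begin{lemma}\label{lem:aop}
Let $\hat w$ minimize a criterion $J$ over $\W$. Suppose that for each fixed $\delta\in(0,1/2]$ there is a random variable $U\ge0$ with $\E U=o(\xi_n)$ such that, for large $n$ and all $w\in\W$,
\[
\big|J(w)-\|\eps\|^2-R(w)\big|\vee|L(w)-R(w)|\le\delta R(w)+U .
\]
Then $P_{\hat w}y$ is AOP in risk and in loss, and $\E R(\hat w)/\xi_n\to1$.
\end{lemma}

\begin{proof}
From $J(\hat w)\le J(w^*)$ we obtain $(1-\delta)R(\hat w)\le(1+\delta)\xi_n+2U$. Moreover, $R(\hat w)\ge\xi_n$, $L(\hat w)\le(1+\delta)R(\hat w)+U$ and $\min_wL(w)\ge(1-\delta)\xi_n-U$. Take expectations for the statements on risk, and use $U/\xi_n\to_p0$ for the statement on loss. Then let $\delta\downarrow0$.
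\end{proof}

\subsection{Proof of Theorem~\ref{th:oracle}}

Take $A_m=P_m$. By Lemma~\ref{lem:curv}, Lemma~\ref{lem:unif} applies with $C_0=F+\kappa^2$. Since $y-P_wy=\eps-e_w$ and $\Omega=I$,
\begin{equation}\label{eq:crit}
C_n(w)=\|\eps\|^2+L(w)-2Z(w)+2(\hat\sigma^2-1)\tr P_w .
\end{equation}
For every $a\in\R^M$, the matrix $P_a=\sum_ma_mP_m$ has rank at most $p$, so
\begin{equation}\label{eq:trace}
|\tr P_a|\le\sqrt p\,\|P_a\|_\Fr\le\sqrt{pR(a)} .
\end{equation}
Let $a=\hat w-w^*$. Its coordinates sum to zero, so $P_ay=e_a$. The criterion is quadratic and $\hat w$ minimizes it over a convex set. Hence
\[
C_n(w^*)-C_n(\hat w)\ge\|P_ay\|^2=R(a)+Q(a,a).
\]
Combining this with \eqref{eq:crit} and \eqref{eq:trace} gives
\begin{align*}
L(\hat w)-L(w^*)&\le2|Z(a)|+|Q(a,a)|-R(a)+2|\hat\sigma^2-1|\sqrt{pR(a)}\\
&\le2|Z(a)|+|Q(a,a)|-R(a)/2+2p(\hat\sigma^2-1)^2\\
&\le2\Delta(w^*,1/4)+2p(\hat\sigma^2-1)^2 .
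\end{align*}
Take expectations and apply Lemma~\ref{lem:unif}.\qed

\subsection{Proof of Theorem~\ref{th:mma}}

By \eqref{eq:crit} and \eqref{eq:trace},
\[
\big|C_n(w)-\|\eps\|^2-R(w)\big|\le|Q(w,w)|+2|Z(w)|+\frac\delta2R(w)+\frac{2p(\hat\sigma^2-1)^2}\delta .
\]
Hence the two inequalities in Lemma~\ref{lem:aop} hold with $U=2\Delta(0,\delta/4)+2p(\hat\sigma^2-1)^2/\delta$. Since $R(0)=0$, Lemma~\ref{lem:unif} gives $\E U\le C(\Psi_n+V_n)/\delta=o(\xi_n)$.\qed

\subsection{Proof of Theorem~\ref{th:jma}}

Let $h_{mi}=(P_m)_{ii}$. For large $n$, $h_{mi}\le\Lambda p/n\le1/2$. The leave-one-out formula gives
\[
\tilde P_m=P_m-B_m(I-P_m),\qquad B_m=\mathrm{diag}\{h_{mi}/(1-h_{mi})\}.
\]
Thus $\tilde P_m$ has zero diagonal, $\|B_m\|_\op\le2\Lambda k_m/n\le1$, and $\|\tilde P_m\|_\op\le2$. Write $\tilde e,\tilde R,\tilde Z,\tilde Q,\tilde\Delta$ for the objects built from $A_m=\tilde P_m$.

We have $\tilde e_w-e_w=-\sum_mw_mB_m(I-P_m)y$ and $\E\|y\|^2\le(F+\kappa^2)n$. Minkowski's inequality and \eqref{eq:trace} give
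\[
\big(\E\|\tilde e_w-e_w\|^2\big)^{1/2}\le\frac{C\Lambda}{\sqrt n}\sum_mw_mk_m=\frac{C\Lambda}{\sqrt n}\tr P_w\le C\Lambda\sqrt{\frac pn}\sqrt{R(w)} .
\]
Hence $\tilde R(w)=[1+o(1)]R(w)$ uniformly on $\W$, including at its vertices. By Lemma~\ref{lem:curv}, the matrices $\tilde P_m$ then satisfy the hypothesis of Lemma~\ref{lem:unif} with $C_0=2(F+\kappa^2)$, for large $n$.

The zero diagonals give $\tr(\tilde P_m\Omega)=0$, so
\[
CV_n(w)=\|\eps\|^2+\tilde R(w)+\tilde Q(w,w)-2\tilde Z(w).
\]
For large $n$ we have $|\tilde R-R|\le\delta R/2$ on $\W$, and therefore
\[
\big|CV_n(w)-\|\eps\|^2-R(w)\big|\le\frac\delta2R(w)+\frac\delta4\tilde R(w)+2\tilde\Delta(0,\delta/8)\le\delta R(w)+2\tilde\Delta(0,\delta/8).
\]
Lemma~\ref{lem:aop} applies with $U=2\tilde\Delta(0,\delta/8)+\Delta(0,\delta)$, whose mean is at most $C\Psi_n/\delta$.\qed

\section{Proofs of the results in Section~\ref{sec:lower}}\label{app:low}

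\subsection{A Bayes risk bound}

\begin{lemma}\label{lem:bayes}
Let $z_1,\dots,z_q,t_1,\dots,t_D$ be orthonormal, let $f_0$ be a known vector orthogonal to them, and let $f=f_0+\sum_l\zeta_lz_l+\sum_i\omega_it_i$. Under the prior, all coefficients are independent, each $\omega_i$ is a uniform sign, and each $\zeta_l$ has density $A^{-1}\cos^2(\pi x/2A)$ on $[-A,A]$. Put $b_*=q(1-\pi^2/A^2)+D/7$. Under the joint law of $f$ and $y$, uniformly over all estimators,
\[
\E L(\hat f)\ge b_*\qquad\text{and}\qquad L(\hat f)\ge b_*-O_p(\sqrt{q+D}).
\]
\end{lemma}

\begin{proof}
Let $\theta=(\zeta,\omega)$ and $d=q+D$. Let $Y=\theta+\eps'$ and $\hat\theta$ be the corresponding coordinates of $y$ and $\hat f$, so that $L(\hat f)\ge\|\hat\theta-\theta\|^2$. The pairs $(\theta_l,Y_l)$ are independent of one another and of the rest of $y$. Put $S_l=\theta_l-\E(\theta_l\mid Y_l)$.

The prior of $\zeta_l$ has Fisher information $\pi^2/A^2$. For such a coordinate, the van Trees inequality \citep{GL1995} gives $\E S_l^2\ge(1+\pi^2/A^2)^{-1}\ge1-\pi^2/A^2$. Any estimator of $\omega_i$ has the wrong sign with probability at least $\PP\{N(0,1)>1\}>1/7$, and its squared error is then at least one. Thus $\E L(\hat f)\ge\E\|S\|^2\ge b_*$.

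Since $S_l=\E(\eps_l'\mid Y_l)-\eps_l'$, we have $\E S_l^4\le48$. The $S_l$ are independent, so $\mathrm{Var}\|S\|^2\le48d$. Let $v$ be the unit vector in the direction of $\hat\theta-\E(\theta\mid y)$, with $v=0$ if this vector vanishes. Then $\|\hat\theta-\theta\|^2\ge\|S\|^2-\ip Sv^2$. Given $y$, the $S_l$ are independent and centered. Hence
\[
\E\ip Sv^2\le\E\max_l\E(S_l^2\mid y)\le\Big(\sum_l\E S_l^4\Big)^{1/2}\le\sqrt{48d}.
\]
The second claim follows from the inequalities of Chebyshev and Markov.
\end{proof}

\subsection{The nearly orthogonal design}

Put $a=\rho/2$. Let $K\ge2$ be a power of two, let $s$ be a positive multiple of $K$, and let $G\ge1$ and $q\ge0$ be integers. Put $D=Gs$, and assume that $q+GK+2D\le n$. The indices range over $g\le G$, $j\le K$, $i\le s$, $l\le q$ and $\tau=\pm1$.

Choose $K/2$ rows of the Sylvester--Hadamard matrix of order $K$, avoiding the constant row. Stack $2s/K$ copies of them to form an $s\times K$ sign matrix $H=(h_{ij})$. Each row of $H$ sums to zero, and $\|H\|_\op^2=2s$.

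\emph{Regressors.} Take distinct vectors $z_l$, $u_{gj}$ and $v_{gi}^\tau$ from the orthonormal discrete cosine basis of $\R^n$, whose entries are at most $\sqrt{2/n}$ in absolute value. The columns of $X/\sqrt n$ are
\[
z_l,\qquad u_{gj},\qquad x_{gi}^\tau=v_{gi}^\tau+\frac{\tau a}{\sqrt s}\sum_jh_{ij}u_{gj}.
\]

\emph{Models.} For $\omega\in\{\pm1\}^s$, the model $(g,j,\omega)$ contains every $z_l$, every $u$ except $u_{gj}$, and the $s$ regressors $x_{gi}^{\tau_i}$ with $\tau_i=\omega_ih_{ij}$. There are $GK2^s$ models.

\emph{Signals.} Let $t_{gi}=(v_{gi}^++v_{gi}^-)/\sqrt2$. For $\omega^1,\dots,\omega^G\in\{\pm1\}^s$ and $\zeta\in\R^q$, put
\begin{equation}\label{eq:signal}
f=\beta\bar u+\eta+\sum_l\zeta_lz_l,\qquad\bar u=\sum_{g,j}u_{gj},\qquad\eta=\sum_{g,i}\omega_i^gt_{gi},
\end{equation}
where $\beta=\beta'+a\sqrt{s/2}$ and $\beta'=(1+a^2)(G-1/2)\sqrt{2s}/a$.

\begin{lemma}\label{lem:design}
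The design is $\rho$-orthogonal, and the models satisfy \eqref{eq:lev} with $\Lambda=4$. Every $f$ in \eqref{eq:signal} lies in the column space and satisfies $\|f\|^2\le5G^3Ks/a^2+\|\zeta\|^2$. If $\bar w$ is uniform on the $GK$ models $(g,j,\omega^g)$, then
\begin{equation}\label{eq:xi}
q\le\xi_n\le R(\bar w)\le q+D\Big(\frac2{a^2K}+\frac Ks+\frac1{2G^2}\Big).
\end{equation}
\end{lemma}

\begin{proof}
In the chosen orthonormal system, $X/\sqrt n$ has matrix $I+E$. For each $g$, the matrix $E$ has one nonzero block $as^{-1/2}[H^\top,-H^\top]$, and these blocks occupy disjoint rows and columns. Hence $\|E\|_\op=2a=\rho$. In particular the columns span the whole system, so they span $f$. The bound on $\|f\|^2$ follows from $\beta\le2G\sqrt s/a$.

Fix a model $(g,j,\omega)$, of dimension $k=q+GK-1+s$. Modulo the vectors $u$ that it contains, its regressor $x_{gi}^{\tau_i}$ equals $v_{gi}^{\tau_i}+as^{-1/2}\omega_iu_{gj}$. Define the unit vector $d=s^{-1/2}\sum_i\omega_iv_{gi}^{\tau_i}$. Let $\Pi$ project onto the span of all the $z$'s and $u$'s, and let $\Gamma$ project onto the span of the $s$ vectors $v_{gi}^{\tau_i}$. The model lies in the range of $\Pi+\Gamma$, which has dimension $k+1$, and it is orthogonal to $u_{gj}-ad$. Its projection is therefore
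\begin{equation}\label{eq:proj}
P=\Pi+\Gamma-\frac{(u_{gj}-ad)(u_{gj}-ad)^\top}{1+a^2}.
\end{equation}
In particular, its diagonal entries are at most $2(k+1)/n\le4k/n$.

Now take $\omega=\omega^g$, and write $d_{gj}$ and $\Gamma_{gj}$ for $d$ and $\Gamma$. Let $\Pi_v$ project onto the span of all the $v$'s. For each $(g,i)$, the sign $\omega_i^gh_{ij}$ takes each value for exactly half of the indices $j$. Hence
\[
\frac1{GK}\sum_{g,j}\Gamma_{gj}=\frac{\Pi_v}{2G},\qquad\frac1{GK}\sum_{g,j}d_{gj}=\frac\eta{G\sqrt{2s}}.
\]
Also $\ip{d_{gj}}\eta=\sqrt{s/2}$, so $\ip{u_{gj}-ad_{gj}}f=\beta'$. Averaging \eqref{eq:proj} gives
\[
(I-P_{\bar w})f=\Big(1-\frac1{2G}\Big)\eta+\frac{\beta'}{1+a^2}\Big(\frac{\bar u}{GK}-\frac{a\eta}{G\sqrt{2s}}\Big)=\Big(1-\frac1{2G}\Big)\frac{\sqrt{2s}}{aK}\,\bar u .
\]
The terms in $\eta$ cancel by the choice of $\beta'$. Since $\|\bar u\|^2=GK$, the squared bias is at most $2D/(a^2K)$.

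Next, $0\preceq P_{\bar w}\preceq\Pi+\Pi_v/(2G)$. By monotonicity of eigenvalues, $\tr P_{\bar w}^2\le q+GK+D/(2G^2)$. As $GK=DK/s$, this proves the upper bound in \eqref{eq:xi}. Finally, every $P_w$ with $w\in\W$ fixes each $z_l$, so $R(w)\ge\|P_w\|_\Fr^2\ge q$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:lower}}

Fix a power of two $K\ge2$ with $2/(a^2K)+1/K\le\gamma/2$. Let $\mu=M\wedge n^{1/3}$ and $\ell=\log(eM/\mu)$, so that $\Psi_n=\mu\ell^{2/3}$. Apply Lemma~\ref{lem:design} with
\[
q=q_n,\qquad s=K^2\lceil\ell/K^2\rceil,\qquad G=\lfloor c_0\mu\ell^{-1/3}\rfloor,
\]
where $c_0>0$ is a small constant. Note that $\ell\vee K^2\le s\le\ell+K^2\le2K^2\ell$.

The quantity $\mu\ell^{-1/3}$ equals $M$ if $M\le n^{1/3}$, and otherwise it is at least $\{n/\log(eM)\}^{1/3}$. Hence $G\to\infty$. For large $n$,
\[
\frac{c_0}2\Psi_n\le D\le2c_0K^2\Psi_n,\qquad GK2^s\le c_0eK2^{K^2}M,\qquad\frac{5G^3Ks}{a^2}\le\frac{10c_0^3K^3}{a^2}\,n .
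\]
Choose $c_0$ so that the second bound is at most $M$ and the third is at most $Fn/2$. Repeat models to obtain a list of exactly $M$. The number of columns is at most $q+3D=O(\Psi_n)$, which is $o(n)$ because $\log M=o(n)$.

Put $D_n=D$. Let $\mathcal F_n$ consist of the signals \eqref{eq:signal} with $\max_l|\zeta_l|\le A$, where $A^2=Fn/\{2(q\vee1)\}$. These signals satisfy $\|f\|^2\le Fn$. Part (a) follows from \eqref{eq:xi}, since $K/s\le1/K$ and $G\to\infty$.

We have $q\pi^2/A^2=O(\Psi_n^2/n)=o(D)$, so $b_*=q+D/7-o(D)$ in Lemma~\ref{lem:bayes}. The prior of that lemma is supported on $\mathcal F_n$, and part (b) follows.

For part (c), note that $\sqrt{q+D}=o(D)$. By Lemma~\ref{lem:bayes}, $L(\hat f)\ge q+D/8$ with probability tending to one under the joint law. Conditionally on $f$, the weight $\bar w$ is nonrandom, so \eqref{eq:Q} gives
\[
\min_wL(w)\le L(\bar w)\le q+\gamma D+O_p(\sqrt{q+D}),
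\]
uniformly over $\mathcal F_n$. Thus the event in (c) has probability tending to one when averaged over the prior. The same is then true under some sequence $f_n\in\mathcal F_n$.\qed

\subsection{Proof of Corollary~\ref{cor:iff}}

Theorem~\ref{th:mma} with $\hat\sigma^2=\sigma^2$ shows that (i) implies (ii), and (ii) clearly implies (iii). Suppose that (i) fails, so that $r_n\le C'\Psi_n$ along a subsequence. Apply Theorem~\ref{th:lower} with $q_n=\lceil r_n\wedge C'\Psi_n\rceil$ and $\gamma=1/32$. Along the subsequence, its problems have $\xi_n\ge r_n$. The ratios in both risk and loss are at least $(q_n+D_n/8)/(q_n+D_n/16)$, in the senses of (b) and (c). This is bounded away from one because $q_n=O(D_n)$, so (iii) fails. Only $\rho$-orthogonal designs have been used.

If $r_n=o(\Psi_n)$, take $q_n=\lceil r_n\rceil=o(D_n)$. The worst-case risk ratio then has lower limit at least $1/(8\gamma)$, and $\gamma$ is arbitrary.\qed

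\subsection{Proof of Theorem~\ref{th:sharp}}

Write $r=r_n$, $\mu=M\wedge(nr)^{1/4}$ and $\ell=\log(eM/\mu)$, so that $\Phi_n(r)=\mu\ell^{1/2}$. We first check that
\begin{equation}\label{eq:pre}
\Psi_n\le2\Phi_n(r)\qquad\text{and}\qquad\mu\ell^{-1/2}\to\infty .
\end{equation}
Both claims are clear if $\mu=M$. Suppose that $\mu<M$. Then $M>n^{1/3}$, since otherwise $r\ge\Psi_n=M$ would give $(nr)^{1/4}\ge M$. With $\ell_1=\log(eM/n^{1/3})$, the condition $r\ge\Psi_n$ gives $\mu\ge n^{1/3}\ell_1^{1/6}$ and $\ell\le\ell_1$. Hence $\mu\ell^{-1/2}\ge(n/\ell_1)^{1/3}\to\infty$. By monotonicity of $\psi_{1/2}$,
\[
\Phi_n(r)\ge n^{1/3}\ell_1^{1/6}\big(\ell_1-\tfrac16\log\ell_1\big)^{1/2}\ge\Psi_n/2 .
\]
This proves \eqref{eq:pre}. The upper bound now follows from Theorem~\ref{th:oracle} and the monotonicity of $\Phi_n$.

\emph{Construction.} For small constants $a_0,c_0\in(0,1)$, put
\[
s=\lceil\ell\rceil,\qquad G=\lfloor c_0\mu\ell^{-1/2}\rfloor,\qquad D=Gs,\qquad a^2=a_0^2\sqrt{r/n}.
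\]
Then $D\asymp\Phi_n(r)$, $D\to\infty$ and $D=o(n)$. Also $G2^s\le2ec_0M$ and $G^2s\le2c_0^2\sqrt{nr}$.

Take orthonormal vectors $u$ and $t_{gi}$, for $g\le G$ and $i\le s$. For $m=(g,\omega)$ with $\omega\in\{\pm1\}^s$, let $v_m=s^{-1/2}\sum_i\omega_it_{gi}$, and let the $m$-th model be spanned by $u+av_m$. For $c_0\le1/(2e)$ there are at most $M$ models, and we repeat models as before. Define
\[
b=\frac{G\sqrt s}a,\qquad B=a\sqrt s\,(G-1)\le a^2b,\qquad f=(b+B)u+\eta,\qquad\eta=\sum_{g,i}\omega_i^gt_{gi}.
\]
Let $\eps_0=\ip u\eps$, and let $\eps'$ be the projection of $\eps$ onto the span of the $t_{gi}$. Since $b+B+a\sqrt s=(1+a^2)b$,
\begin{equation}\label{eq:fit}
P_my=(b+d_m)(u+av_m),\qquad d_m=\frac{\eps_0+a(\ip{v_m}\eta-\sqrt s)+a\ip{v_m}{\eps'}}{1+a^2}.
\end{equation}
We have $|\ip{v_m}\eta|\le\sqrt s$ for every $m$, and $\ip{v_m}\eta=\sqrt s$ for $m=(g,\omega^g)$. Uniform weights on these $G$ models give $P_wf=bu+\eta$ and $\tr P_w^2\le\tr P_w=1$. Therefore
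\[
\xi_n\le B^2+1\le2a_0^2c_0^2r+1,\qquad\|f\|^2\le4b^2+D\le8c_0^2n/a_0^2+o(n).
\]
Given $a_0$, a small enough $c_0$ ensures that $\xi_n\le r$ and $\|f\|^2\le Fn$ for large $n$.

\emph{Lower bound.} For data-dependent weights $\tilde w$, put
\[
\bar v=\sum_m\tilde w_mv_m,\qquad\bar d=\sum_m\tilde w_md_m,\qquad\hat\eta=ab\bar v+a\sum_m\tilde w_md_mv_m .
\]
By \eqref{eq:fit},
\[
L(\tilde w)=(B-\bar d)^2+\|\hat\eta-\eta\|^2\ge B^2-2B\bar d+\|\hat\eta-\eta\|^2,\qquad(1+a^2)\bar d\le\eps_0+a\|\bar v\|\,\|\eps'\| .
\]
Moreover, $\max_m|d_m|\le|\eps_0|+2\sqrt s+\|\eps'\|$, and
\[
Ba\|\bar v\|\le a^2\cdot ab\|\bar v\|\le a^2\big(\|\hat\eta-\eta\|+\sqrt D+\max_m|d_m|\big).
\]
Since $\E\eps_0=0$ and $\E\|\eps'\|^2=D$, it follows that $2B\,\E\bar d\le C_2a^2(\E\|\hat\eta-\eta\|^2+D)$ for an absolute constant $C_2$.

Now average over uniform signs $\omega_i^g$. Lemma~\ref{lem:bayes} with $q=0$ gives $\E\|\hat\eta-\eta\|^2\ge D/7$. For a small absolute constant $a_0$, the average risk is therefore at least
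\[
B^2+(1-C_2a_0^2)D/7-C_2a_0^2D\ge B^2+D/8 .
\]
Hence, for some choice of signs, $\E L(\tilde w)-\xi_n\ge D/8-1\ge c\,\Phi_n(r)$.\qed

\subsection{Proof of Theorem~\ref{th:all}}

Let $K$ be the largest power of four with $3K^{5/2}\le p$, so that $K\asymp p^{2/5}$. Apply Lemma~\ref{lem:design} with $q=0$, $G=\sqrt K$ and $s=K^2$. Then $D=K^{5/2}$, and the design has at most $3D\le p$ columns. Add unused basis vectors, scaled by $\sqrt n$, to reach $p$ columns.

The signals satisfy $\|f\|^2\le5K^{9/2}/a^2\le Fn$ when $n\ge Cp^{9/5}$. Enlarging the candidate set can only lower the oracle risk, so \eqref{eq:xi} gives
\[
\xi^{AS}(f)\le\Big(\frac2{a^2}+\frac32\Big)\frac DK .
\]
By Lemma~\ref{lem:bayes}, every estimator has risk at least $D/7$ at one of these signals. The ratio is therefore at least $cK$.\qed

\section{Discussion of other related work}\label{app:rel}

\subsection{Aggregation}

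For fixed candidates, the rate $\psi_{1/2}(\sqrt n)/n$ was established by \citet{Tsybakov2003}, following \citet{JN2000}. The random rounding in Step~3 of Lemma~\ref{lem:unif} is Maurey's empirical method, which is standard in this area \citep[see][]{Lecue2013,Bellec2019}. \citet{Bellec2018} and \citet{Peng2026} analyzed the Mallows criterion for affine estimators, and the use of its strong convexity in the proof of Theorem~\ref{th:oracle} follows their approach. The remainder of order $M$ is due to \citet{Peng2026}, for known variance and i.i.d.\ errors; Step~2 reaches it by a net argument in place of chaining. The new ingredient of our upper bounds is Lemma~\ref{lem:curv}, which makes the rounding error depend on the risk of the weight being rounded.

\subsection{Cross-validation and oracle comparisons}

AOP for JMA was first proved by \citet{HR2012} on a grid of weights, and was extended to continuous weights by \citet{ZWZ2013}. \citet{WFJ2025} study cross-validated weights for general losses in high dimensions. Their lower bound concerns estimation of the weights themselves.

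\citet{CY2026} show that a non-nested averaging oracle can have a risk of smaller order than the selection oracle. One of their examples uses groups of regressors that share a common direction, as does our proof of Theorem~\ref{th:sharp}. Lemma~\ref{lem:curv} limits such gains, since it implies $\xi_n\ge(\min_mR_m)^2/T$. Theorems~\ref{th:lower} and~\ref{th:all} show that some of the gains that do exist cannot be realized by any estimator.

\end{document}
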